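\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{\bf The Revelation Principle under Imperfect Commitment with Infinitely Many Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal with imperfect commitment who faces finitely many agent types can restrict attention to direct mechanisms in which truthful reporting is optimal (Bester and Strausz, 2001). This paper determines whether that principle extends to infinitely many types. It fails on every infinite compact type space: for some continuous payoffs, the optimal contract earns one and every truthful contract earns zero. With an atomless prior on an interval, there is a sharp threshold in the number of times the agent's payoffs can cross. The principle holds under double crossing. It fails under triple crossing, even with transfers and polynomial payoffs. It also holds for payoffs affine in a multidimensional type, and in two-period ratchet and durable-good models with linear valuations.
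\end{abstract}

\section{Introduction}
\label{sec:introduction}

A regulator asks a firm to report its cost. The regulator can commit to this year's payment, but will choose next year's terms after reading the report. The firm expects its answer to be used against it, and may protect itself by randomizing. The standard revelation principle does not apply. \citet{BS2001} provide a substitute. If the firm has finitely many possible types, the regulator loses nothing by asking for a type report and making the truth an optimal report, although the firm may also send other reports. Many contracting models have a continuum of types, and their proof does not cover these models.

This paper asks whether the principle survives when the type space is infinite. The model has one principal and one privately informed agent. The principal commits to one decision as a function of the agent's message. She observes that message, updates her belief, and then chooses a second decision. I call a contract \emph{truthful} if its messages are type reports and every type finds its own report optimal.

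The general answer is negative. On every infinite compact type space, and for every full-support prior, there are continuous payoffs for which the optimal contract earns one and every truthful contract earns zero. Lotteries do not close the gap. Finiteness of the type space is therefore necessary as well as sufficient for the principle to hold for all payoffs.

The principle also fails in a simple model with transfers. The type is uniform on an interval, payoffs are polynomials, and the second decision is the principal's estimate of the type. An optimal contract pools types in pairs, and almost every type belongs to two pairs. These pairs form infinite chains. A truthful contract would have to name each pair after one of its members, using no name twice, and no measurable rule can do so. With smooth payoffs, the failure can be complete: almost every report that is sent is one that the named type strictly prefers to avoid.

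Restrictions on the agent's preferences rule out such chains. Suppose the prior is atomless on an interval, and that any two messages leave either all types or at most two types indifferent. Then the principle holds for arbitrary payoffs of the principal. In the polynomial counterexample, the corresponding number is three. Double crossing is thus the exact limit of this sufficient condition.

The principle also holds, in any dimension and for any prior, when types lying between the senders of a message are willing to send it too. Single crossing implies this property. So does optimal second-period screening when valuations are linear in the type. The result therefore covers two-period ratchet and durable-good models, although they need not satisfy a crossing condition.

\paragraph{Related literature.}

The closest paper is \citet{BS2001}. Its proof reduces the messages to a set with linearly independent posteriors, and then matches messages to types with the marriage theorem. I use that argument within finite groups of types. \citet{DS2022} point out that the proof relies on finitely many types, and that this has limited work on continuum models such as those of \citet{LT1988} and \citet{Skreta2006}. \citet{KM2008} obtain a revelation principle with a continuum of types in the model of \citet{CS1982} with transfers, which has single-crossing preferences. I know of no earlier counterexample to the single-agent principle, and of no extension to double crossing. The known failures involve several agents \citep{BS2000,ER2008}.

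\citet{BS2007} and \citet{DS2022} let the principal commit to a device that garbles the agent's message. Truthful reporting is then without loss, and \citet{DS2022} establish this for a continuum of types. Here, as in \citet{BS2001}, the principal sees the message itself. Related double-crossing conditions appear in screening \citep{MM1987} and signaling \citep{CIS2022}.

The counterexamples build on work about measurable matching. The polynomial example uses the rectangle of \citet{Laczkovich1988}. The smooth example needs a variant of a result of \citet{Losert1982}, who constructs an extreme doubly stochastic measure that is not carried by countably many graphs. His measure has full support, whereas I need one that is the only such measure on a compact set, so I give a separate construction. \citet{Simon2003} and \citet{Hellman2014} use ergodic obstructions to show that Bayesian games can lack measurable equilibria. The positive results use one-to-one selections of the kind studied by \citet{GM1985}.

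Section~\ref{sec:model} presents the model. Section~\ref{sec:failure} gives the counterexamples, and Section~\ref{sec:positive} gives the positive results. The appendix contains the proofs.

\section{The model}
\label{sec:model}

\paragraph{Players, information, and timing.}

The agent privately knows his type $t$, which belongs to a compact metric space $T$. The prior $\gamma$ has full support. The principal makes a contractible decision $x\in X$ and a noncontractible decision $y\in Y$, where $X$ and $Y$ are Polish spaces.

The principal first chooses a standard Borel message space $M$ and commits to a lottery over $X$ for each message. The agent sends a message. The principal observes the message and the realized $x$, and chooses $y$, possibly at random.\footnote{\citet{BS2001} let the feasible set of $y$ depend on $x$. The positive results retain each outcome together with its supporting belief, so they also hold with this dependence. The counterexamples do not need it.}

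\paragraph{Payoffs.}

The agent receives $U(t,x,y)$ and the principal receives $V(t,x,y)$. Both functions are bounded and Borel, and $U$ is continuous in $t$. Type $t$ has reservation payoff $\bar u(t)$. All counterexamples have $\bar u=0$. I call these primitives an \emph{environment}.

\paragraph{Equilibrium.}

Play is described by three Borel kernels. The outcome $\zeta_m\in\Delta(X\times Y)$ combines the committed lottery and the principal's response after message $m$. The agent's strategy is $q_t\in\Delta(M)$, and the principal's belief is $p_m\in\Delta(T)$. Write $\nu\coloneqq\int q_t\,\gamma(dt)$ for the distribution of messages, and define
\[
U(t,m)\coloneqq\int U(t,x,y)\,d\zeta_m,\qquad
u(t)\coloneqq\sup_{m\in M}U(t,m).
\]
The types willing to send $m$ form its \emph{contact set},
\[
N(m)\coloneqq\{t\in T\mid U(t,m)=u(t)\}.
\]
A \emph{contract} is a tuple $(M,\zeta,q,p)$ satisfying the following equilibrium and participation conditions.
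\begin{enumerate}[label=(E\arabic*)]
\item For every $t$, $q_t(\{m\mid t\in N(m)\})=1$ and $u(t)\geq\bar u(t)$.
\item Beliefs satisfy Bayes' rule: $\gamma(dt)\,q_t(dm)=\nu(dm)\,p_m(dt)$.
\item For every $m$ and $\zeta_m$-almost every $(x,y)$, the decision $y$ maximizes $\int V(t,x,\cdot)\,p_m(dt)$.
\end{enumerate}
The contract is \emph{deterministic} if every $\zeta_m$ is a point mass. The principal's payoffs after message $m$ and ex ante are
\[
W(m)\coloneqq\iint V\,d\zeta_m\,dp_m
\quad\text{and}\quad
\Pi\coloneqq\int W\,d\nu.
\]

The function $u$ is lower semicontinuous, so contact sets are closed. By (E1) and (E2), $\nu$-almost every message satisfies $p_m(N(m))=1$, and hence $\supp p_m\subseteq N(m)$. I call these messages \emph{regular}.

\paragraph{The revelation principle.}

A contract is \emph{optimal} if it maximizes $\Pi$. It is \emph{efficient} if no contract with the same function $u$ has a greater $\Pi$. Optimal contracts are efficient. A contract is \emph{direct} if $M=T$, and \emph{truthful} if, in addition, $t\in N(t)$ for every $t$.\footnote{Requiring this only for $\gamma$-almost every type would be vacuous when $T$ is uncountable, because any message space can be embedded in a null set of types. The counterexamples need it only for $\nu$-almost every report.}

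The \emph{revelation principle} holds in an environment if, for every efficient contract, some truthful contract has the same $u$ and $\Pi$. \citet{BS2001} prove it for finite $T$. They also show that every type can be made to report truthfully with positive probability. I leave this clause out of the definition, which strengthens the negative results. Section~\ref{sec:probability} returns to it.

\section{Failure of the revelation principle}
\label{sec:failure}

\subsection{Benchmark: estimating the agent's type}
\label{sec:benchmark}

Let $t$ be uniform on $T=[-1,1]$. The principal commits to a job design $(a,b)\in[0,1]^2$ and a transfer $w\in[-1,1]$. She then chooses an estimate $y\in[-1,1]$ of the type. Payoffs are
\begin{equation}
\label{eq:benchmark}
\begin{aligned}
U&=w-(t+a)^2(t-b)^2-2y^2,\\
V&=1-w-k(a,b)-(y-t)^2.
\end{aligned}
\end{equation}
Design $(a,b)$ suits types $-a$ and $b$, and costs the principal $k(a,b)\geq0$. The agent dislikes estimates far from the prior mean. The term $-t^4$ is common to all outcomes, so his payoff difference between two messages is a polynomial in $t$ of degree at most three.

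The principal sets $y$ equal to her posterior mean. Thus, $\E[(y-t)^2]=1/3-\E[y^2]$, and adding the two payoffs gives
\begin{equation}
\label{eq:surplus}
\Pi=\frac23-\int u\,d\gamma-\E\bigl[k(a,b)+(t+a)^2(t-b)^2+y^2\bigr].
\end{equation}
To earn $2/3$, she must give almost every type a free design that suits him while keeping her estimate at zero. Each design must then pool its two types in proportions that leave the mean unchanged. After reweighting, such a pooling scheme is a joint distribution of $(a^2,b^2)$ with uniform marginals.\footnote{Decompositions of a centered distribution into centered two-point distributions are familiar from Skorokhod embedding.}

Call a probability measure on $[0,1]^2$ with uniform marginals a \emph{coupling}. For Borel functions $f,g:[0,1]\to[0,1]$, let
\[
\Gr(f,g)\coloneqq\{(v,v')\mid v'=f(v)\ \text{ or }\ v=g(v')\}.
\]
This is the set of pairs that can be named when every type lends its name to one pair.

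\begin{lemma}
\label{lem:couplings}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\alpha\in(0,1)$ be irrational, and let $S$ be the perimeter of the rectangle with vertices $(0,\alpha)$, $(\alpha,0)$, $(1,1-\alpha)$, and $(1-\alpha,1)$. Then $S$ carries exactly one coupling $\mu$, and $\mu(\Gr(f,g))<1$ for all Borel $f,g$.
\item There is a compact set $S\subseteq[0,1]^2$ that carries exactly one coupling $\mu$, and $\mu(\Gr(f,g))=0$ for all Borel $f,g$.
\end{enumerate}
\end{lemma}

Part (i) is essentially due to \citet{Laczkovich1988}. Choosing $k$ to vanish exactly when $(a^2,b^2)\in S$ gives the first result.

\begin{theorem}
\label{thm:benchmark}
Consider the payoffs in \eqref{eq:benchmark}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\alpha\in(0,1)$ be irrational and
\[
k(a,b)=\Bigl[(a^2+b^2-\alpha)(a^2+b^2-2+\alpha)\bigl((a^2-b^2)^2-\alpha^2\bigr)\Bigr]^2.
\]
A deterministic optimal contract exists, and no truthful contract is optimal.
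\item There is a $C^\infty$ cost $k\geq0$ for which a deterministic optimal contract exists and the following statements hold. In every optimal contract, $q_t$ is atomless for almost every type. In every optimal direct contract, $\nu$-almost every report $r$ is strictly suboptimal for type $r$.
\end{enumerate}
\end{theorem}

In part (i), almost every type uses two designs and almost every design serves two types. Moving from a type to a design and then to its other user traces a chain that is infinite in both directions. Naming all designs requires a choice of direction along each chain. The chains follow an irrational rotation, and ergodicity prevents a measurable choice. In part (ii), each design still serves two types, but each type must randomize over a continuum of designs.

The theorem shows that truthful contracts cannot attain the optimum. It does not bound their loss away from zero. It remains valid if the principal can also choose a no-trade decision worth zero to both parties. Excluding type $t$ forgoes surplus $1-t^2$, so optimal contracts almost never use that decision.

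\subsection{Arbitrary type spaces}
\label{sec:arbitrary}

A richer noncontractible decision turns the failure into a payoff gap, and extends it to every infinite type space.

\begin{theorem}
\label{thm:finite}
Fix a compact metric space $T$ and a full-support prior. The revelation principle holds for all continuous payoffs if and only if $T$ is finite. If $T$ is infinite, there are compact metric spaces $X,Y$ and continuous payoffs such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item a deterministic contract is optimal and has $\Pi=1$;
\item truthful contracts exist, and all of them have $\Pi=0$.
\end{enumerate}
If $T$ is countably infinite, every direct contract in this environment has $\Pi=0$.
\end{theorem}

In the construction, the decision $y$ is infinite-dimensional and reveals the principal's entire belief. The agent is willing to participate only if that belief lies in a prescribed family. The principal profits from an informative contract, but every informative way to split the prior within the family uses beliefs that cannot be named after willing types. A truthful contract must therefore convey no information. The gap uses the requirement in (E1) that every type participate.

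\section{When truthful contracts suffice}
\label{sec:positive}

A \emph{truthful reduction} of a contract is a truthful contract with three properties. Each report receives the outcome and belief of some original message. Every type obtains its original payoff, and the principal obtains at least hers. Finally, every type's own report belongs to the support of its strategy.

A truthful reduction of an efficient contract leaves all payoffs unchanged. A truthful reduction of a deterministic contract is deterministic, so the results also apply when the principal is restricted to such contracts.

\subsection{Single and double crossing}

For $T\subseteq\R^d$, say that a contract has \emph{no gaps} if
\begin{equation}
\label{eq:no-gaps}
\conv(\supp p_m)\subseteq N(m)\quad\text{for $\nu$-almost every }m.
\end{equation}
Types between the senders of a message need not send it, but they must be willing to. The condition holds under \emph{single crossing}, meaning that the types who weakly prefer one message to another always form a convex set. Each $N(m)$ is then an intersection of convex sets.

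For an interval $T$, say that a contract satisfies \emph{double crossing} if, for all messages $m,m'$, the function $U(\cdot,m)-U(\cdot,m')$ either vanishes identically or has at most two zeros. This allows a message to attract two distant types and repel all types between them.

\begin{theorem}
\label{thm:positive}
A contract has a truthful reduction in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T\subseteq\R^d$ and the contract has no gaps;
\item $T$ is an interval, $\gamma$ is atomless, and the contract satisfies double crossing.
\end{enumerate}
\end{theorem}

The proof divides messages into two classes. A message in the first class has so many willing senders that it can be named after types in a null set, leaving almost all names available. The remaining messages operate within disjoint finite groups of types, where the argument of \citet{BS2001} applies. Without gaps, these groups are singletons. Under double crossing, they have at most two members, because pooled pairs cannot interlace and only countably many types can belong to two pairs. The resulting contract is Borel, but its outcome need not be continuous in the report.

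Together with Theorem~\ref{thm:benchmark}, this gives a sharp condition on primitives.

\begin{corollary}
\label{cor:degree}
Consider environments with an atomless prior on an interval and
\[
U(t,x,y)=U_0(t)+\sum_{j=0}^{n}c_j(x,y)\,t^j,
\]
where the coefficients are bounded and Borel. The revelation principle holds in all such environments if and only if $n\leq2$. It also holds, for every prior, whenever $T\subseteq\R^d$ is convex and $U$ is affine in $t$.
\end{corollary}

\subsection{Two-period screening}

Let $T=[\underline t,\overline t]$ with $0\leq\underline t<\overline t$. The decision $x$ specifies first-period trade. The decision $y$ is a second-period menu: a compact set of quantity--price pairs $(z,w)\in[0,1]\times[0,\overline t]$ that contains $(0,0)$. Menus carry the Hausdorff metric. The agent obtains the rent $R_y(t)\coloneqq\max_{(z,w)\in y}(tz-w)$ and breaks second-period ties in the principal's favor. Payoffs are
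\begin{equation}
\label{eq:two-period}
\begin{aligned}
U&=t\,z_1(x)-w_1(x)+\delta(x)R_y(t),\\
V&=V_1(t,x)+\delta(x)\max\{w-c(t,x,z)\mid (z,w)\in y,\ tz-w=R_y(t)\}.
\end{aligned}
\end{equation}
The functions $z_1$, $w_1$, $V_1$, and $\delta\geq0$ are bounded and Borel, and the cost $c$ is bounded and continuous. A constant $\delta$ gives repeated nonlinear pricing with a ratchet effect. Setting $\delta(x)=0$ after a first-period sale gives a durable-good model.

\begin{proposition}
\label{prop:two-period}
With the payoffs in \eqref{eq:two-period}, every contract has no gaps. Hence, the revelation principle holds for every prior.
\end{proposition}

Rent functions from different menus can cross many times, so the result comes from the principal's own incentives. If her belief skips an interval of types, she raises prices for higher types until the type just above the interval is willing to imitate the type just below it. Rents are then affine across the interval. Every type inside it is willing to send the same first-period message.

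\subsection{The probability of a truthful report}
\label{sec:probability}

With finitely many types, a report in the support of a strategy has positive probability. A truthful reduction then gives the full conclusion of \citet{BS2001}. With a continuum, the support property cannot be strengthened to positive probability, even when both cases of Theorem~\ref{thm:positive} apply.

\begin{proposition}
\label{prop:probability}
There is an environment with a uniform prior on an interval, smooth payoffs, and $U$ independent of $t$, in which optimal contracts exist and every optimal direct contract has $q_t(\{t\})=0$ for almost every $t$.
\end{proposition}

\section{Conclusion}

The revelation principle under imperfect commitment requires that the messages of an efficient contract can be named after distinct types who are willing to send them. With finitely many types, this can always be arranged. With infinitely many, overlapping pools can make it impossible, and restricting attention to truthful contracts can eliminate the principal's entire gain.

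The principle remains available under single crossing, under double crossing with an atomless prior, and in two-period screening with linear valuations. A third crossing is enough to overturn it. These results concern one round of communication followed by a noncontractible decision. I do not treat infinite-horizon games, in which the choice of a continuation equilibrium also affects the principal's earlier incentives.

\appendix
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\begin{center}
{\LARGE\bfseries Appendix}
\end{center}

\section{Measurability preliminaries}
\label{app:preliminaries}

I use the following facts about standard Borel spaces. The numbers refer to \citet{Kechris1995}.
\begin{enumerate}[label=(F\arabic*)]
\item Every standard Borel space has a Borel injection into every uncountable one. A Borel injection has a Borel range and a Borel inverse (15.2, 15.6).
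\item Images of Borel sets under Borel maps are measurable for every finite Borel measure (21.10).
\item Let $R\subseteq A\times B$ be Borel. If a Borel kernel $\kappa$ satisfies $\kappa_a(R_a)>0$ for every $a$, then some Borel $f$ satisfies $f(a)\in R_a$ for every $a$ (18.7).
\item Let $R\subseteq A\times B$ be Borel. If $R_a\neq\varnothing$ for almost every $a$ under a finite measure, then some Borel $f$ satisfies $f(a)\in R_a$ for almost every $a$ (18.1, 21.10).
\item There are Borel maps $a_j:\Delta(T)\to T$, $j\in\N$, such that $\{a_j(p)\}_j$ is a dense subset of $\supp p$ for every $p$ (12.13).
\end{enumerate}
Throughout, $\N=\{1,2,\dots\}$.

\begin{lemma}
\label{lem:null-sets}
Let $\rho$ and $\rho_0$ be finite Borel measures on $\R$, with $\rho_0$ atomless. Let $A_1,A_2,\dots$ be Borel sets of positive $\rho_0$-measure. There are pairwise disjoint uncountable Borel sets $C_j\subseteq A_j$ with $\rho(C_j)=0$.
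\end{lemma}

\begin{proof}
Choose the sets inductively, each null for $\rho+\rho_0$. The set $A_j\setminus\bigcup_{i<j}C_i$ has positive $\rho_0$-measure and is therefore uncountable. By (F1), it contains a Borel copy of $[0,1]^2$, and hence uncountably many disjoint uncountable Borel sets. One of them is null for $\rho+\rho_0$.
\end{proof}

\begin{lemma}
\label{lem:uniform}
Let $K$ be a compact metric space with a continuous injection into $\R$, and let $\rho$ be an atomless probability on $K$. There are a continuous map $c:K\to[0,1]$ and a Borel map $d:[0,1]\to K$ such that $c$ is uniformly distributed under $\rho$, and $c^{-1}(v)=\{d(v)\}$ for all but countably many $v$.
\end{lemma}

\begin{proof}
Let $\iota$ be the injection, $F$ its distribution function, and $c=F\circ\iota$. Since $F$ is continuous, $c$ is continuous and uniformly distributed. Its range is compact and has full measure, so it is onto. Only countably many level sets of $F$ contain more than one point. Away from these levels, (F1) gives a Borel inverse.
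\end{proof}

In particular, $d$ carries the uniform distribution to $\rho$.

\section{Proofs of the negative results}
\label{app:negative}

\subsection{The two couplings}

\begin{proof}[Proof of Lemma~\ref{lem:couplings}(i)]
Let $\Lambda$ be the uniform probability on the circle $\R/2\mathbb Z$, and let $|s|\in[0,1]$ denote distance from zero on this circle. The map $s\mapsto(|s|,|s-\alpha|)$ is a homeomorphism onto $S$. It traces the four sides as $s$ crosses $[0,\alpha]$, $[\alpha,1]$, $[1,1+\alpha]$, and $[1+\alpha,2]$. Identify $S$ with the circle. Then $\Lambda$ is a coupling.

The level sets of the first coordinate are the orbits of the reflection $R_1(s)=-s$. Those of the second are the orbits of $R_2(s)=2\alpha-s$. If $\mu$ is a coupling on $S$, then $(\mu+R_i\mu)/2$ is invariant under $R_i$ and has a uniform $i$th coordinate, so it equals $\Lambda$. Thus, $R_1\mu=R_2\mu$, and $\mu$ is invariant under the irrational rotation $R_2R_1(s)=s+2\alpha$. This rotation is uniquely ergodic, so $\mu=\Lambda$.

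Let $A$ and $B$ be the parts of $S$ on which $v'=f(v)$ and $v=g(v')$, respectively. Two points of $A$ with the same first coordinate coincide. Hence, $A\cap R_1A$ contains only fixed points of $R_1$, and $\Lambda(A)\leq1/2$. Likewise, $B\cap R_2B$ is finite and $\Lambda(B)\leq1/2$. If $\Lambda(A\cup B)=1$, both sets have measure $1/2$ and, up to null sets,
\[
R_1A=A^c=B\quad\text{and}\quad R_2B=B^c=A.
\]
Then $A$ is an invariant set of measure $1/2$ for the rotation, contradicting ergodicity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:couplings}(ii)]
I construct two sequences whose differences record their joint history. As in additive secret sharing, noise hides this record from either sequence alone.

\textit{Construction.} Let $H_0$ be a singleton. For $n\geq1$, define the finite sets
\begin{gather*}
\mathcal A_n=\{0,1\}\times\{1,\dots,2^n+1\}^{H_{n-1}},\qquad
\mathcal B_n=\{0,1\}\times\{1,\dots,2^n\}^{H_{n-1}},\\
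H_n=H_{n-1}\times\mathcal A_n\times\mathcal B_n.
\end{gather*}
Write $A=(i_n,J_n)_n$ for a point of $\mathcal A=\prod_n\mathcal A_n$ and $B=(i'_n,J'_n)_n$ for a point of $\mathcal B=\prod_n\mathcal B_n$. Let $h_n\in H_n$ list the first $n$ terms of both sequences. For $h\in H_{n-1}$, let $e(h)$ be the unit vector with a one in position $h$. The equations
\begin{equation}
\label{eq:record}
J_n=J'_n+e(h_{n-1}),\qquad n\geq1,
\end{equation}
define a compact set $\Omega\subseteq\mathcal A\times\mathcal B$. Let $P$ be the probability on $\Omega$ under which all $i_n$, $i'_n$, and $J'_n$ are independent and uniform, with $J_n$ determined recursively by \eqref{eq:record}. The bits make both marginals of $P$ atomless.

\textit{Uniqueness.} Under any probability on $\Omega$, the vector $\E[J_n]-\E[J'_n]$ is the distribution of $h_{n-1}$. The marginal distributions of $A$ and $B$ therefore determine the distribution of every finite history. Thus, $P$ is the only probability on $\Omega$ with its marginals.

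\textit{Graphs are null.} The sequence $(i_n)_n$ is atomless and independent of $B$. Hence, $P(A=g(B))=0$ for every Borel $g$.

For the other direction, obtain $\tilde J_n$ from $J_n$ by replacing any entry $2^n+1$ with $1$. This vector is a cyclic shift of one entry of $J'_n$, in a position determined by $h_{n-1}$. Conditional on all the bits and on $J'_1,\dots,J'_{n-1}$, it is uniform. The earlier vectors $\tilde J_1,\dots,\tilde J_{n-1}$ are functions of these conditioning variables. It follows that $(\tilde J_n)_n$ is independent of all the bits, and that $\tilde A\coloneqq(i_n,\tilde J_n)_n$ is independent of $(i'_n)_n$.

Moreover, $P(\tilde J_n\neq J_n)=2^{-n}$. By the Borel--Cantelli lemma, $A$ is almost surely one of the countably many sequences that agree with $\tilde A$ from some term on. Given $\tilde A$, the event $B=f(A)$ thus confines $(i'_n)_n$ to a countable set. Hence, $P(B=f(A))=0$ for every Borel $f$.

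\textit{Transfer to the square.} Countable products of finite sets embed continuously in $\R$. Apply Lemma~\ref{lem:uniform} to the two marginals of $P$, obtaining $(c,d)$ and $(c',d')$. Let $S$ and $\mu$ be the images of $\Omega$ and $P$ under $(c,c')$. Then $S$ is compact and $\mu$ is a coupling on it.

Under any coupling on $S$, the point $(d(v),d'(v'))$ is almost surely the only preimage of $(v,v')$, so it belongs to $\Omega$. Its distribution has the marginals of $P$ and therefore equals $P$. The coupling must be $\mu$. Finally, $v'=f(v)$ almost surely implies $B=d'(f(c(A)))$, which has probability zero. The same argument applies to $v=g(v')$.
\end{proof}

\subsection{The benchmark}

\begin{proof}[Proof of Theorem~\ref{thm:benchmark}]
Take $S$ from the corresponding part of Lemma~\ref{lem:couplings}, and let $E=\{(a,b)\in[0,1]^2\mid(a^2,b^2)\in S\}$. In part (i), the displayed polynomial vanishes in $[0,1]^2$ exactly on $E$. In part (ii), choose a nonnegative $C^\infty$ function with zero set $E$, which is possible for every closed set. Regard $\mu$ as a measure on $E$, so that $a$ and $b$ have densities $2a$ and $2b$. By \eqref{eq:surplus}, every contract has $\Pi\leq2/3$.

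\textit{Attainment.} Let $M=E$. Message $(a,b)$ receives design $(a,b)$, transfer zero, estimate zero, and belief
\begin{equation}
\label{eq:pair-belief}
p_{(a,b)}=\frac{b\,\delta_{-a}+a\,\delta_b}{a+b},
\end{equation}
with $p_{(0,0)}=\delta_0$. Each belief has mean zero, so (E3) holds. Let messages have distribution
\[
d\theta=\frac{a+b}{4ab}\,d\mu.
\]
For every Borel $f\geq0$,
\[
\iint f\,dp_{(a,b)}\,d\theta
=\int\left[\frac{f(-a)}{4a}+\frac{f(b)}{4b}\right]d\mu
=\frac12\int_{-1}^{1}f(t)\,dt.
\]
Thus, $\theta$ is a probability and the beliefs average to the prior.

No message gives any type a positive payoff. Both projections of $E$ equal $[0,1]$, so every type has a message that gives zero. Let $q_t$ be the conditional distribution of the message given the type. It is concentrated on such messages for almost every $t$. Let each remaining type send the lexicographically least design in $E$ that suits it. This defines a deterministic contract with $\Pi=2/3$.

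\textit{Optimal contracts.} Consider any optimal contract. By \eqref{eq:surplus}, $u=0$ almost everywhere, and almost surely $y=0$, $(a,b)\in E$, and $t\in\{-a,b\}$. Hence, for $\nu$-almost every $m$, the belief $p_m$ has mean zero, has no atom at zero, and is concentrated on $\{-a,b\}$ for $\zeta_m$-almost every design. It follows that $a,b>0$ and that $p_m$ is given by \eqref{eq:pair-belief}. The belief determines the design, so the design is not random. The two senders obtain $u=0$, so the expected transfer is zero. Call messages with these properties \emph{typical}.

Let $\theta'$ be the distribution of the design, and set $d\mu'=\frac{4ab}{a+b}\,d\theta'$. Bayes' rule gives
\[
\int f(a)\,d\mu'=4\int_{t<0}|t|\,f(-t)\,\gamma(dt)=\int_0^1 2a\,f(a)\,da,
\]
and the same formula holds for $b$. After squaring the coordinates, $\mu'$ is a coupling on $S$. Therefore, $\mu'=\mu$ and $\theta'=\theta$.

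For a Borel map $G:T\to[0,1]^2$, let
\[
C(G)\coloneqq\{(a,b)\mid G(-a)=(a,b)\ \text{ or }\ G(b)=(a,b)\}.
\]
After squaring the coordinates, this set is contained in some $\Gr(f,g)$. The measures $\theta$ and $\mu$ have the same null sets. Lemma~\ref{lem:couplings} thus gives $\theta(C(G))<1$ in part (i) and $\theta(C(G))=0$ in part (ii).

\textit{Direct contracts.} Suppose the optimal contract is direct, and let $G(r)$ be the mean design after report $r$. If $r$ is typical and $G(r)=(a,b)$, then $U(r,r)=-(r+a)^2(r-b)^2$. If also $r\in N(r)$, participation requires this payoff to be zero. Then $r\in\{-a,b\}$, and so $G(r)\in C(G)$. Therefore,
\[
\nu(\{r\mid r\in N(r)\})\leq\theta(C(G)).
\]
This proves part (i) and the last statement of part (ii).

\textit{Atomless strategies.} In part (ii), suppose that $q_t$ has an atom for a set of types with positive measure. By (F3), there is a Borel choice $m(t)$ of an atom on that set. Extend it to all types, and let $G(t)$ be the mean design after $m(t)$. The event $m=m(t)$ has positive probability. On this event, almost surely the design is $(a,b)=G(t)$ and $t\in\{-a,b\}$. Hence, $\theta(C(G))>0$, a contradiction.
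\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:probability}]
Take the environment in Theorem~\ref{thm:benchmark}(ii), and move the term $-(t+a)^2(t-b)^2$ from $U$ to $V$. Then $U=w-2y^2$. The principal's best response and \eqref{eq:surplus} are unchanged, and the contract constructed above still attains $2/3$. The steps on optimal contracts and atomless strategies apply without change.
\end{proof}

\subsection{Arbitrary type spaces}

\begin{lemma}
\label{lem:family}
Suppose $T$ is infinite. There are a compact set $K\subseteq T$ with $0<\gamma(K)<1$, a compact metric space $E$, a continuous injection $\xi\mapsto\pi_\xi$ from $E$ into $\Delta(K)$, and a closed set $G\subseteq K\times E$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $\pi_\xi$ is concentrated on $\{t\mid(t,\xi)\in G\}$.
\item Some $\theta\in\Delta(E)$ satisfies $\int\pi_\xi\,d\theta=\gamma(\cdot\mid K)$.
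\item For every such $\theta$ and every Borel $f:T\to E$, the set $\{f(t)\mid(t,f(t))\in G\}$ is $\theta$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Purely atomic priors.} Full support implies that there are infinitely many atoms. Choose distinct atoms $t_0,t_1,\dots$ converging to a point $t_\infty$ different from all of them. Let $K=\{t_1,t_2,\dots\}\cup\{t_\infty\}$, which omits $t_0$. Write $\bar\gamma=\gamma(\cdot\mid K)$ and $\varepsilon_n=\min\{\bar\gamma(\{t_{2n-1}\}),\bar\gamma(\{t_{2n}\})\}>0$. Set $E=[0,1]$, $G=K\times E$, and
\[
\pi_\xi=\bar\gamma+\sum_{n\geq1}\varepsilon_n\left(\xi^n-\frac1{n+1}\right)\bigl(\delta_{t_{2n-1}}-\delta_{t_{2n}}\bigr).
\]
These are probability measures, continuous and injective in $\xi$. They average to $\bar\gamma$ under $\theta$ exactly when $\theta$ has the moments of the uniform distribution, and hence exactly when $\theta$ is uniform. The set in (c) is countable because $K$ is countable.

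\textit{Priors with an atomless part.} Fix a Borel injection of $T$ into $\R$. By Lusin's theorem, it is continuous on a compact set of positive measure that contains no atom. Apply Lemma~\ref{lem:uniform} to the conditional prior on this set, and let $K_1=c^{-1}([0,1/3])$ and $K_2=c^{-1}([2/3,1])$. These are disjoint compact sets of equal positive measure, and $K=K_1\cup K_2$ has $\gamma(K)<1$. Apply Lemma~\ref{lem:uniform} again to each $\gamma(\cdot\mid K_i)$, obtaining $(c_i,d_i)$.

Take $S$ and $\mu$ from Lemma~\ref{lem:couplings}(ii). Define
\[
E=\{(s_1,s_2)\in K_1\times K_2\mid(c_1(s_1),c_2(s_2))\in S\},
\qquad
\pi_{(s_1,s_2)}=\tfrac12(\delta_{s_1}+\delta_{s_2}),
\]
and let $G$ consist of the points $(t,(s_1,s_2))$ with $t\in\{s_1,s_2\}$. Property (a) is immediate. A measure $\theta$ satisfies (b) exactly when its marginals are $\gamma(\cdot\mid K_1)$ and $\gamma(\cdot\mid K_2)$. The image of $\mu$ under $(d_1,d_2)$ is one such measure.

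Under any such $\theta$, the pair $(c_1(s_1),c_2(s_2))$ has distribution $\mu$, and $s_i=d_i(c_i(s_i))$ almost surely. Write $f=(f_1,f_2)$. Every point of the set in (c) satisfies $s_2=f_2(s_1)$ or $s_1=f_1(s_2)$. Up to a null set, its image under $(c_1,c_2)$ lies in $\Gr(c_2\circ f_2\circ d_1,\ c_1\circ f_1\circ d_2)$, which is $\mu$-null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The finite case is the theorem of \citet{BS2001}. It also follows from Lemma~\ref{lem:reduction} below, with $M_1$ empty and $\beta$ constant. Suppose $T$ is infinite, and take the objects in Lemma~\ref{lem:family}.

\textit{The environment.} Let $X$ consist of $E$ and two isolated points $x_0$ and $x_*$. Set $\pi_{x_0}=\gamma(\cdot\mid T\setminus K)$ and $\pi_{x_*}=\gamma$. The map $x\mapsto\pi_x$ remains injective, because these two beliefs give $K$ probabilities zero and $\gamma(K)<1$. For $x\in E$, let $D(t,x)$ be the distance from $(t,x)$ to $G$. Set $D(t,x_0)=D(t,x_*)=0$.

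Choose a dense sequence $(f_n)$ in the unit ball of $C(T)$. Define $\varphi(t)=(2^{-n}f_n(t))_n\in\ell^2$ and $\Phi(p)=\int\varphi\,dp$. The map $\Phi$ is continuous and injective, and $Y\coloneqq\Phi(\Delta(T))$ is compact. Payoffs are
\[
\begin{aligned}
U(t,x,y)&=-D(t,x)-\|y-\Phi(\pi_x)\|^2,\\
V(t,x,y)&=\mathbf 1_{\{x\neq x_*\}}+\|\varphi(t)-\Phi(\pi_x)\|^2-\|\varphi(t)-y\|^2.
\end{aligned}
\]
At belief $p$, the principal's unique best response is $y=\Phi(p)$.

Since $U\leq0$, participation forces $u=0$, and $U=0$ almost surely, in every contract. Hence, almost surely $y=\Phi(\pi_x)$ and $p_m=\pi_x$. For almost every message, $x$ is therefore nonrandom and is a Borel function of the belief. If $\vartheta$ denotes the distribution of $x$, then
\[
\Pi=1-\vartheta(\{x_*\}).
\]

\textit{An optimal contract.} Let $M=E\cup\{x_0\}$. Message $m$ receives $x=m$, $y=\Phi(\pi_m)$, and belief $\pi_m$. With $\theta$ from (b), let $\nu=\gamma(K)\theta+(1-\gamma(K))\delta_{x_0}$. Beliefs average to the prior. By (a), the conditional distribution of messages gives almost every type its maximal payoff, zero. Let the remaining types send $x_0$. This contract has $\Pi=1$.

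\textit{Truthful contracts.} Assigning $x_*$, $y=\Phi(\gamma)$, and belief $\gamma$ to every report, with $q_t=\gamma$ for every $t$, gives a truthful contract. Now consider any contract with $\Pi>0$. Restricting the identity $\gamma=\int\pi_x\,d\vartheta$ to $K$ gives
\[
\int_E\pi_\xi\,d\vartheta=\Pi\,\gamma(K)\,\gamma(\cdot\mid K).
\]
Thus, $\vartheta(E)>0$, and $\theta=\vartheta(\cdot\mid E)$ satisfies (b).

Suppose the contract is truthful. Let $f:T\to E$ be a Borel map that agrees with the decision $x$ at almost every report leading to $E$. At these reports, $U(r,r)=u(r)=0$, so $(r,f(r))\in G$. The set in (c) then has $\theta$-measure one, a contradiction. Every truthful contract has $\Pi=0$.

If $T$ is countable, the first construction in Lemma~\ref{lem:family} applies, and $\theta$ must be uniform. A direct contract has only countably many messages and cannot generate this distribution.
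\end{proof}

\section{Proofs of the positive results}
\label{app:positive}

\subsection{Naming messages}

\begin{lemma}
\label{lem:reduction}
Fix a contract. Suppose there are disjoint Borel sets $M_1,M_2$ of regular messages, with $\nu(M_1\cup M_2)=1$, that satisfy the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a Borel injection $\lambda:M_1\times\N\to T$ with $\gamma$-null range. For each $m\in M_1$, the points $\lambda(m,n)$ belong to $N(m)$, and their closure contains $\supp p_m$.
\item There is a Borel map $\beta:T\to T$ with finite fibers such that, for each $m\in M_2$, the belief $p_m$ is concentrated on one fiber.
\end{enumerate}
Then the contract has a truthful reduction.
\end{lemma}

\begin{proof}
\textit{One finite group.} This step is the argument of \citet{BS2001}. For $m\in M_2$, let $b(m)$ be the value that $\beta$ takes $p_m$-almost surely. Let $\eta$ be the image under $b$ of $\nu$ restricted to $M_2$. Let $\bar p_b$ and $\bar W_b$ be Borel versions of the conditional means of $p_m$ and $W(m)$ given $b$. Then
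\begin{equation}
\label{eq:groups}
\int\bar p_b\,d\eta=\int_{M_2}p_m\,d\nu\leq\gamma
\quad\text{and}\quad
\int\bar W_b\,d\eta=\int_{M_2}W\,d\nu.
\end{equation}

The mean of a bounded finite-dimensional random vector lies in the convex hull of its values. Hence, for $\eta$-almost every $b$, the pair $(\bar p_b,\bar W_b)$ is a convex combination of finitely many pairs $(p_m,W(m))$ with $b(m)=b$. The nonnegative weights on these messages that yield mean belief $\bar p_b$ form a polytope. Choose a vertex that maximizes the mean of $W$. The beliefs receiving positive weight are linearly independent, and the mean of $W$ is at least $\bar W_b$.

The matrix of these beliefs has a nonzero maximal minor. A nonzero term in its expansion assigns the messages to distinct types, each having positive probability under its message's belief. Assign each other type in $\supp\bar p_b$ one of these messages at which it has positive probability. Divide each message's weight equally among its assigned types. This gives an enumeration $s_1,\dots,s_k$ of $\supp\bar p_b\subseteq\beta^{-1}(b)$, messages $m_i\in M_2$, and weights $\omega_i>0$, such that
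\begin{equation}
\label{eq:finite-reduction}
p_{m_i}(\{s_i\})>0,\qquad
\sum_i\omega_ip_{m_i}=\bar p_b,\qquad
\sum_i\omega_iW(m_i)\geq\bar W_b.
\end{equation}
Regularity implies $s_i\in N(m_i)$.

These conditions on $b$ and the finite list $(s_i,m_i,\omega_i)_i$ are Borel. By (F4), the list can be chosen as a Borel function of $b$ on a Borel set of full $\eta$-measure. Let $L$ be the range of $\lambda$. By \eqref{eq:groups}, $\bar p_b(L)=0$ for almost every $b$. After discarding another null set, no $s_i(b)$ belongs to $L$.

\textit{Outcomes and beliefs.} Define $\sigma:T\to M$ by $\sigma(\lambda(m,n))=m$ and $\sigma(s_i(b))=m_i(b)$. These prescriptions do not conflict, because $\lambda$ is injective and the type $s_i(b)$ determines both $b$ and $i$. For every other type $t$, use (F3) and (E1) to choose $\sigma(t)$ with $t\in N(\sigma(t))$. The map $\sigma$ is Borel and satisfies $t\in N(\sigma(t))$ for all $t$.

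Give report $r$ the outcome $\zeta_{\sigma(r)}$ and belief $p_{\sigma(r)}$. Condition (E3) is inherited. No new outcome is available, and each type's own report gives its original payoff. Thus, $u$ is unchanged and truthful reporting is optimal.

\textit{Strategies.} Define a joint distribution $P=P_1+P_2$ of type and report as follows. For $P_1$, draw $m$ from $\nu$ restricted to $M_1$, draw $t$ from $p_m$, and independently set $r=\lambda(m,n)$ with probability $2^{-n}$. For $P_2$, draw $b$ from $\eta$, set $r=s_i(b)$ with probability $\omega_i(b)$, and draw $t$ from $p_{m_i(b)}$.

By \eqref{eq:groups} and \eqref{eq:finite-reduction}, the type has distribution $\gamma$ and the principal's payoff is at least $\Pi$. The conditional distribution of the type given $r$ is $p_{\sigma(r)}$. Regularity gives $t\in N(\sigma(r))$ almost surely. Let $q'_t$ be the conditional distribution of the report given $t$. Then (E2) holds, and $q'_t$ is optimal for almost every type.

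\textit{The support property.} Fix $\varepsilon>0$. Let $A$ be the set of types $t$ for which $q'_t$ gives probability zero to reports within distance $\varepsilon$ of $t$. Then
\[
P(t\in A,\ \operatorname{dist}(t,r)<\varepsilon)=0.
\]
For $m\in M_1$, every $t\in\supp p_m$ lies within $\varepsilon$ of some $\lambda(m,n)$. The part $P_1$ therefore gives $\int_{M_1}p_m(A)\,d\nu=0$. Under $P_2$, given $b$, each event $t=r=s_i(b)$ has positive probability. Hence, $\bar p_b(A)=0$ for almost every $b$. Together, these statements give $\gamma(A)=0$.

Letting $\varepsilon$ tend to zero along a sequence shows that $t\in\supp q'_t$ for almost every $t$. On a Borel null set containing all types for which this property or optimality fails, replace $q'_t$ with $\delta_t$. This preserves (E2) and completes the reduction.
\end{proof}

\subsection{Single and double crossing}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(i)]
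Restrict attention to a Borel set of regular messages that has full measure and on which \eqref{eq:no-gaps} holds. Let $M_2$ contain those with degenerate beliefs, and let $\beta$ be the identity. Let $M_1$ contain the others. It remains to construct $\lambda$.

For $m\in M_1$, the linear functionals that are constant on $\supp p_m$ form a proper subspace. By Fubini's theorem, some linear functional $\ell$ is nonconstant on $\supp p_m$ for almost every $m\in M_1$. Discard the exceptions. Take the dense points $a_j(m)\in\supp p_m$ from (F5), and let $a'_j(m)$ be the first of these points whose value under $\ell$ differs from that of $a_j(m)$. For $j,n\in\N$, let $J(m,j,n)$ be the segment from $a_j(m)$ to $a_j(m)+[a'_j(m)-a_j(m)]/n$. It lies in $N(m)$ by \eqref{eq:no-gaps}.

Enumerate the open intervals with rational endpoints as $I_1,I_2,\dots$. Lemma~\ref{lem:null-sets}, with $\rho_0$ Gaussian, gives disjoint uncountable Borel sets $C_i\subseteq I_i$ with $\gamma(\ell^{-1}(C_i))=0$. Choose Borel injections $\chi_i:M_1\times\N^2\to C_i$. Given $(m,j,n)$, take the first $i$ with $I_i\subseteq\ell(J(m,j,n))$. Let $\lambda(m,j,n)$ be the unique point of the segment at which $\ell$ equals $\chi_i(m,j,n)$.

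This map is Borel and has null range. It is injective because the sets $C_i$ are disjoint. As $n$ grows, $\lambda(m,j,n)$ converges to $a_j(m)$. Reindexing $\N^2$ by $\N$ gives condition (a) of Lemma~\ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(ii)]
For any messages $m,m'$, the continuous function $U(\cdot,m)-U(\cdot,m')$ is nonnegative on $N(m)$ and nonpositive on $N(m')$. These inequalities are strict outside $N(m)\cap N(m')$.

\textit{Contact sets with at least three points.} If $N(m)$ has at least three points, it meets each of $(-\infty,r_1)$, $(r_1,r_2)$, and $(r_2,\infty)$ for some rationals $r_1<r_2$. If $N(m')$ meets the same three intervals, the payoff difference has a zero in each. By double crossing, it vanishes identically. These messages therefore generate only countably many functions $U(\cdot,m)$.

Let $M^j$ be the set of messages generating the $j$th function, and let $N_j$ be their common contact set. Each $M^j$ is Borel, since equality of continuous functions can be checked at countably many types. Let $N_j^\circ$ be the support of $\gamma$ restricted to $N_j$. Because $\gamma(N_j\setminus N_j^\circ)=0$, almost every $m\in M^j$ satisfies $\supp p_m\subseteq N_j^\circ$. Let $M_1$ consist of these messages, over all $j$.

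For each $j$ with $N_j^\circ\neq\varnothing$, enumerate the open rational intervals that meet $N_j^\circ$ as $I_{j,n}$, $n\in\N$. Each $N_j\cap I_{j,n}$ has positive prior measure. Since $\gamma$ is atomless, Lemma~\ref{lem:null-sets} gives disjoint uncountable $\gamma$-null Borel sets $C_{j,n}\subseteq N_j\cap I_{j,n}$. On $M_1\cap M^j$, let $\lambda(\cdot,n)$ be a Borel injection into $C_{j,n}$. This gives condition (a) of Lemma~\ref{lem:reduction}.

\textit{Contact sets with two points.} Two such sets cannot interlace. If $N(m)=\{t_1,t_3\}$ and $N(m')=\{t_2,t_4\}$ with $t_1<t_2<t_3<t_4$, the payoff difference has strictly alternating signs at these points. It then has three zeros without vanishing identically.

Let $Z$ be the set of types belonging to two different two-point contact sets. I claim that $Z$ is countable. For $t\in Z$, choose two such sets, and write their union as $a<b<c$. Record rationals $r_1,r_2$ with $a<r_1<b<r_2<c$, and record which of the three points is $t$. There are countably many records. Suppose that $t<t'$ have the same record, with triples $a<b<c$ and $a'<b'<c'$.
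\begin{itemize}
\item If $t=a$ and $t'=a'$, then $a<a'<b<c'$, and the contact sets $\{a,b\}$ and $\{a',c'\}$ interlace.
\item If $t=b$ and $t'=b'$, then $a'<b<b'<c$, and $\{a',b'\}$ and $\{b,c\}$ interlace.
\item If $t=c$ and $t'=c'$, then $a<b'<c<c'$, and $\{a,c\}$ and $\{b',c'\}$ interlace.
\end{itemize}
Each case is impossible, proving the claim. Since $\gamma$ is atomless, $p_m(Z)=0$ for almost every $m$.

\textit{The finite groups.} Consider the regular messages outside $\bigcup_jM^j$ with $p_m(Z)=0$. Their beliefs have at most two support points. A two-point support equals the message's contact set and avoids $Z$. Any two such supports are therefore equal or disjoint.

Write these supports as ordered pairs $(s,s')$ with $s<s'$. By (F2), the set of pairs has a Borel subset $\mathcal C$ that contains the support of almost every such message with two support points. Discard the exceptional messages, and let $M_2$ contain the rest, including those with degenerate beliefs. Set $\beta(s')=s$ for $(s,s')\in\mathcal C$, and $\beta(t)=t$ for all other types. The second coordinate is injective on $\mathcal C$, so $\beta$ is Borel by (F1). Its fibers have at most two points, and condition (b) of Lemma~\ref{lem:reduction} holds.
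\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
For $n\leq2$, the payoff difference between any two lotteries is a polynomial of degree at most two. Every contract satisfies double crossing. For $n\geq3$, Theorem~\ref{thm:benchmark}(i) is a counterexample, with $U_0(t)=-t^4$. If $T$ is convex and $U$ is affine in $t$, every contract satisfies single crossing and hence has no gaps.
\end{proof}

\subsection{Two-period screening}

\begin{proof}[Proof of Proposition~\ref{prop:two-period}]
Fix a regular message $m$. Let $t'<t''$ be points of $\supp p_m$ with no support point between them. Suppose that $\delta(x)>0$ and that $y$ is optimal at $(x,p_m)$. The rent $R=R_y$ is convex and nonnegative. Let $z'\geq0$ be its right derivative at $t'$, and define
\[
\varepsilon\coloneqq R(t'')-R(t')-z'(t''-t')\geq0.
\]
By convexity, every $t\geq t''$ satisfies
\begin{equation}
\label{eq:surcharge}
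R(t)-\varepsilon\geq R(t')+z'(t-t')\geq0.
\end{equation}

Form a new menu containing $(0,0)$, all items optimal for some type in $[\underline t,t']$, and all items optimal for some type in $[t'',\overline t]$ with their prices raised by $\varepsilon$. This menu is compact. By \eqref{eq:surcharge}, the raised prices do not exceed $\overline t$.

Types at or below $t'$ still find their original items optimal. An item optimal for one of them has $z\leq z'$ and $t'z-w\leq R(t')$. It therefore gives a type $t\geq t''$ at most $R(t')+z'(t-t')$. By \eqref{eq:surcharge}, that type still finds its original item optimal at the raised price. The principal gains at least $\delta(x)\,\varepsilon\,p_m([t'',\overline t])$. The last factor is positive, because $t''\in\supp p_m$ and $(t',t'')$ has probability zero. Optimality thus requires $\varepsilon=0$, so $R$ is affine on $[t',t'']$.

When $\delta(x)=0$, the agent's payoff is affine on all of $T$. Averaging over $\zeta_m$ shows that $U(\cdot,m)$ is affine on $[t',t'']$. It equals $u$ at both endpoints and never exceeds $u$. Since $u$ is a supremum of convex functions, it is convex, and the two functions agree on the whole interval. Hence, $[t',t'']\subseteq N(m)$. This proves \eqref{eq:no-gaps}, and Theorem~\ref{thm:positive}(i) applies.
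\end{proof}

\end{document}
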